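# Mediated interactions between ions in quantum gases at arbitrary atom-ion coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-range interaction that a quantum gas induces between two pinned ions, without expanding in the atom-ion coupling. The results are rigorous for a condensate in Gross-Pitaevskii theory and for the ideal Fermi gas. When two ionic potentials with tails $-\alpha/r^4$ are added, the non-oscillating tail of the interaction is $-2\alpha\Delta N/R^4$ in both media, where $\Delta N$ counts the excess atoms around one ion. In a Fermi gas this term coexists with a Friedel oscillation. For a condensate we also give two-sided bounds at all distances, which exclude the resonant divergence and the crystal instability predicted by the ladder approximation. Finally, we keep the cross term in the square of the total electric field. It produces a dielectric $1/R$ term and a second $1/R^4$ term, which can match the first even at weak coupling.

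---

Trapped ions can probe the forces transmitted by a quantum gas, and atom-ion Feshbach resonances make the coupling adjustable [1]. Ding, Drewsen, Arlt and Bruun [2] found a $1/R^4$ interaction at second order in the coupling, both in a Bose-Einstein condensate (BEC) and in a dense Fermi gas. At strong coupling they used a ladder approximation, which diverges at resonance in a BEC. Later Monte Carlo [3] and mean-field [4] calculations found strongly deformed condensates and finite interactions, but these results are numerical.

More is known for short-range impurities, in a BEC [5,6] and in a Fermi gas [7]. In particular, backscattering fixes the amplitude of their Friedel oscillation [8]. In classical solvents, the $1/R^4$ ion-ion term has been related to the response of one solvated ion to a uniform field [9]. That idea, and the excess atom number studied by Massignan, Pethick and Smith [10], underlie the interpretation given below.

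Here we obtain the $1/R^4$ coefficient at every coupling for both quantum gases. We also show that adding the two ionic potentials, as in Refs. [2–4], misses the leading long-range term. Complete proofs are in the Supplemental Material (SM).

***Model.—*** Two ions sit at $0$ and $\mathbf R$ in a zero-temperature gas of density $n$ and atomic mass $m$, with $\hbar=1$. A subscript $j=1,2$ means that a function is centred on ion $j$.

The potential $V(r)$ of one ion is any smooth radial function with
$$V=-\alpha r^{-4}+O(r^{-6}),\qquad V'=O(r^{-5}),\qquad V''=O(r^{-6}).$$
Its depth and number of bound states are arbitrary. An example is the potential [11] used in Refs. [2–4],
$$V(r)=-\frac{\alpha}{(r^2+b^2)^2}\,\frac{r^2-c^2}{r^2+c^2}.\tag{1}$$

An atom is polarised by the total electric field, so two ions produce the potential
$$U=V_1+V_2+W,\qquad W=-2\sigma\alpha\,\mathbf e_1\cdot\mathbf e_2 .\tag{2}$$
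Here $\mathbf e(\mathbf r)$ is a smooth radial field equal to $\hat{\mathbf r}/r^2$ outside a core of radius $r_c$. Equal charges have $\sigma=1$ and opposite charges have $\sigma=-1$. The choice $\sigma=0$ gives the additive model of Refs. [2–4]. The fields of the induced dipoles are neglected.

Let $\Omega[U]$ be the change in grand potential caused by $U$. The induced interaction is
$$V_{\rm ind}(R)=\Omega[U]-2\Omega[V].$$
For single-component fermions, $\Omega$ is the exact ideal-gas value, with every state below the Fermi energy $k_F^2/2m$ filled. For bosons it is the stationary value of the Gross-Pitaevskii (GP) functional
$$\int d^3r\Big[\frac{|\nabla\Psi|^2}{2m}+U|\Psi|^2+\frac g2(|\Psi|^2-n)^2\Big],\tag{3}$$
where $g=4\pi a_{BB}/m>0$. The healing length is $\xi=(2mgn)^{-1/2}$. GP theory requires a small local gas parameter, but allows a large deformation of the condensate.

***One dressed ion.—*** In a BEC, let $\Psi=\sqrt n\,\phi(r)$ be a real radial one-ion solution with $\phi-1\in H^2$. We call it *non-degenerate* if $-\nabla^2/2m+V+gn(3\phi^2-1)$ has a bounded inverse. The ground state is always non-degenerate. The definition also admits solutions with nodes, such as those of Ref. [10].

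In either gas, let $\delta n(r)$ be the density change around one ion. Let $\chi_{\rm ion}(\mathbf r,\mathbf r')$ be the static density response in its presence, and $\chi(q)$ that of the uniform gas. Define
$$\Delta N=\lim_{L\to\infty}\int_{r<L}\delta n,\qquad D=-\iint w\,\chi_{\rm ion}\,w,\qquad w=2\alpha\,\mathbf e\cdot\hat{\mathbf R}.\tag{4}$$

***Long-range law.—*** Our main result is that, at every coupling,
$$\boxed{V_{\rm ind}(R)=-\frac{8\pi\sigma\alpha n}{R}+V_{\rm osc}(R)-\frac{2\alpha\Delta N+\sigma^2D}{R^4}+o(R^{-4}).}\tag{5}$$

In a BEC, $V_{\rm osc}=0$ and the remainder is $O(R^{-9/2})$, improving to $O(R^{-6})$ for $\sigma=0$. This holds for the ground state. It also holds on every other non-degenerate branch, where $V_{\rm ind}$ refers to the two-ion solution near $\phi_1\phi_2$. That solution exists and is locally unique for large $R$.

In a Fermi gas of any density,
$$V_{\rm osc}=\frac{{\rm Re}[A(R)e^{2ik_FR}]}{R^3},\qquad A(R)\to\frac{k_Ff(\pi)^2}{2\pi m},\qquad RA'(R)\to0,\tag{6}$$
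where $f(\pi)$ is the exact backscattering amplitude at $k_F$. The last condition makes the non-oscillating coefficient in Eq. (5) unambiguous. It can be extracted by adding the values of $R^3(V_{\rm ind}+8\pi\sigma\alpha n/R)$ at $R$ and $R+\pi/2k_F$.

The $1/R$ term is the dielectric screening of the Coulomb force. It exceeds the $\Delta N$ term once $4\pi nR^3>|\Delta N|$. The $\Delta N$ term is the polarisation energy of each ion's excess atoms in the field of the other ion. The $D$ term arises because that field also shifts the cloud off centre.

***BEC and weak interaction.—*** To lowest order, $\Delta N=-V_{q=0}/g$. For $\sigma=0$, Eq. (5) then reproduces Eq. (5) of Ref. [2].

For physical charges, $D$ enters at the same order. Replacing $\chi_{\rm ion}$ by $\chi(q)=-1/[g(1+q^2\xi^2/2)]$ and taking $r_c\ll\xi$ gives
$$D=\frac{32\alpha^2}{3}\int_0^\infty|\chi(q)|\,dq=\frac{16\sqrt2\,\pi\alpha^2}{3g\xi}.\tag{7}$$
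For Eq. (1) with $c\ll b$, this yields $D/(2\alpha\Delta N)\simeq1.2\,b/\xi$. The cross term therefore changes even the perturbative coefficient substantially when $b\sim\xi$.

***BEC and strong interaction.—*** We now set $\sigma=0$ to compare directly with Ref. [2], and consider the ground state. Define the cloud overlap
$$V_{\rm cl}(R)=\int\frac{d^3q}{(2\pi)^3}\,\frac{\delta n_q^2}{\chi(q)}\cos(\mathbf q\cdot\mathbf R).\tag{8}$$
Put $P=\delta n_1\delta n_2/n^2$ and $J=2\xi^2\nabla\ln\phi_1\cdot\nabla\ln\phi_2$. At *every* distance and coupling,
$$gn^2\int\Big(PJ-\frac{J^2}2\Big)\;\le\;V_{\rm ind}-V_{\rm cl}\;\le\;\frac{gn^2}{2}\int P^2.\tag{9}$$
Both bounds are $O(R^{-8})$ and require only the radial one-ion solution. Equation (8) has the form of the ladder result, Eq. (7) of Ref. [2], with the scattering matrix replaced by $\delta n_q/\chi(q)$.

Unlike the scattering matrix, this quantity has no resonance pole. With $V_-=\max(-V,0)$,
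$$g\Delta N=-V_{q=0}+\frac1{2m}\int|\nabla\ln\phi|^2\;\le\;\sqrt{1+\frac{\sup V_-}{gn}}\int V_- .\tag{10}$$
The equality shows that second-order theory always underestimates $\Delta N$. For Eq. (1) with $c<b$ one has $V_{q=0}<0$. The ground-state tail is then attractive for every $b$, and keeps its sign when a bound state appears. A repulsive tail requires an excited branch with $\Delta N<0$.

The interaction is also bounded uniformly in $R$:
$$-2B\le V_{\rm ind}(R)\le B,\qquad B=\frac1g\int V^2.\tag{11}$$

***Fermi gas and weak interaction.—*** In the Born approximation,
$$\Delta N=-\frac{mk_FV_{q=0}}{2\pi^2},\qquad f(\pi)=-\frac{mV_{q=2k_F}}{2\pi}.$$
For $\sigma=0$, the $\Delta N$ term then gives the high-density power law of Ref. [2], and $V_{\rm osc}$ gives the leading part of its low-density RKKY form. These two regimes are thus two terms of one expansion. The oscillation is weak for $k_Fb\gg1$, but it eventually exceeds the $1/R^4$ term unless $f(\pi)=0$.

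***Fermi gas and strong interaction.—*** Equations (5) and (6) include all partial waves, all bound states and all repeated scattering between the ions. The Friedel sum rule [12] and the partial-wave expansion give
$$\Delta N=\frac1\pi\sum_l(2l+1)\delta_l,\qquad f(\pi)=\frac1{k_F}\sum_l(-1)^l(2l+1)e^{i\delta_l}\sin\delta_l .\tag{12}$$
The phase shifts are evaluated at $k_F$, on the continuous branch that vanishes at infinite energy. For $\sigma=0$, two-body scattering data therefore fix both coefficients.

***Experimental probing.—*** In the static trap model of Ref. [2], the ion separation minimises
$$\tfrac14M\omega_x^2R^2+Q^2/R+V_{\rm ind}(R),$$
where $M$ is the ion mass, $Q^2=e^2/4\pi\epsilon_0$ and $\sigma=0$. Let $R_0$ be the minimum without the gas, and put $x=R/R_0$. Comparing the energies at $R$ and $R_0$ with Eq. (11) shows that the global minimum satisfies
$$\frac{(x-1)^2(x+2)}{2x}\le\frac{3BR_0}{Q^2}.\tag{13}$$

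For Eq. (1), $B\le\pi^2\alpha^2/(8gb^5)$. The $^7$Li–$^{138}$Ba$^+$ example of Ref. [2] has $r_{\rm ion}=\sqrt{2m\alpha}=76.8$ nm, $a_{BB}=a_0$ and $\omega_x=4\pi\times10^6\,{\rm s}^{-1}$. This gives $Q^2/k_BR_0\simeq7.1$ K.

For all $b\ge r_{\rm ion}/2$, a range that includes the resonance, $B/k_B<14$ mK. The equilibrium separation therefore stays within 7% of $R_0$, and the instability predicted there is absent in the GP ground state. The density bound in SM Sec. II B keeps the local gas parameter below $10^{-6}$ in this example.

The dielectric term only rescales $Q^2$, by about one part in $10^7$ at $n=3\times10^{14}\,{\rm cm}^{-3}$. It leaves the ratio $\sqrt3$ of the two axial phonon frequencies unchanged.

***Conclusions and outlook.—*** The long-range interaction between two ions is fixed at any coupling by properties of one dressed ion. These are $\Delta N$, $D$ and, for fermions, $f(\pi)$.

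The Fermi result is exact for the model. The Bose results are theorems about the GP functional and omit quantum fluctuations such as two-phonon exchange [13]. The remainders in Eq. (5) are taken at fixed coupling, whereas Eqs. (9)–(11) contain no unspecified constants. We expect the smooth terms of Eq. (5) to persist in strongly correlated gases, but have not proved this. A quantitative theory of phonon shifts should also include the trap field and the finite response time of the cloud.

### References

1. P. Weckesser et al., Nature **600**, 429 (2021).
2. S. Ding, M. Drewsen, J. J. Arlt and G. M. Bruun, arXiv:2203.02768.
3. G. E. Astrakharchik, L. A. Peña Ardila, K. Jachymski and A. Negretti, arXiv:2206.03476.
4. U. Cavazos Olivas, L. A. Peña Ardila and K. Jachymski, arXiv:2404.11387.
5. M. Drescher, M. Salmhofer and T. Enss, arXiv:2303.01916.
6. N. Yegovtsev and V. Gurarie, arXiv:2305.14638.
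7. Y. Nishida, arXiv:0811.1615; T. Enss et al., arXiv:2009.03029.
8. A. Recati, J. N. Fuchs, C. S. Peça and W. Zwerger, arXiv:cond-mat/0505420, and references therein.
9. R. A. Marcus, J. Chem. Phys. **43**, 58 (1965); see also D. W. Jepsen and H. L. Friedman, ibid. **38**, 846 (1963).
10. P. Massignan, C. J. Pethick and H. Smith, arXiv:cond-mat/0411339.
11. M. Krych and Z. Idziaszek, arXiv:1312.0279.
12. J. Friedel, Philos. Mag. **43**, 153 (1952); F. G. Fumi, ibid. **46**, 1007 (1955).
13. K. Fujii, M. Hongo and T. Enss, Phys. Rev. Lett. **129**, 233401 (2022).
14. L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
15. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Ch. 9.
16. O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006).

---

# Supplemental Material

We write $\langle r\rangle=1+|r|$, use $r_j$ for the distance to ion $j$, and denote convolution by $*$. Constants $C$ never depend on $R$.

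## I. The cross term

Since $|\mathbf e|\le C\langle r\rangle^{-2}$,
$$|W|\le C\langle r_1\rangle^{-2}\langle r_2\rangle^{-2},\qquad\|W\|_1=O(R^{-1}),\qquad\|W\|_2=O(R^{-2}).\tag{S1}$$
Expanding $\mathbf e_2$ about ion 1 gives
$$W=\sigma w/R^2+O(R^{-3}\langle r_1\rangle^{-1})\qquad(r_1\le R/3).\tag{S2}$$

The fields $\mathbf e_j$ belong to spherical unit charges, so $\int\mathbf e_1\cdot\mathbf e_2=4\pi/R$ for $R>2r_c$. The flux of $\mathbf e_2$ through the sphere $r_1=r$ is zero for $r<R-r_c$, equals $4\pi$ for $r>R+r_c$, and is bounded in between. Hence, for bounded radial $F$,
$$\int W=-\frac{8\pi\sigma\alpha}R,\qquad\int WF_1=-8\pi\sigma\alpha\int_R^\infty\frac{F\,dr}{r^2}+O\Big(R^{-2}\sup_{|r-R|\le r_c}|F|\Big).\tag{S3}$$

## II. Two ions in a BEC

Measure lengths in $\xi$, potentials in $gn$, wave functions in $\sqrt n$ and total energies in $gn^2\xi^3$. The functional on $1+H^1$ and the residual of the GP equation are
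$$\mathcal E[\psi]=\int|\nabla\psi|^2+U|\psi|^2+\tfrac12(|\psi|^2-1)^2,\qquad\mathcal R[\psi]=(-\nabla^2+U+\psi^2-1)\psi .$$

### A. Ground state

Replacing $\psi$ by $|\psi|$ does not raise $\mathcal E$. For $\psi\ge0$,
$$\mathcal E\ge\int\big[|\nabla\psi|^2+\tfrac14(\psi-1)^2+U-U^2\big].$$
Minimising sequences are therefore bounded in $1+H^1$. Since $U$ decays, $\mathcal E$ is weakly lower semicontinuous and a minimiser exists. It solves $\mathcal R=0$, lies in $1+H^2$, and is positive by the maximum principle.

Let $\psi_0\in1+H^2$ be positive and put $\delta=|\psi|^2-\psi_0^2$. One integration by parts gives a decomposition of the type used in Ref. [14]:
$$\mathcal E[\psi]=\mathcal E[\psi_0]+\int\Big[\psi_0^2|\nabla(\psi/\psi_0)|^2+\frac{\mathcal R[\psi_0]}{\psi_0}\,\delta+\frac{\delta^2}2\Big].$$
Thus any positive solution is the unique positive minimiser. In particular, the one-ion ground state is radial. Completing the square in $\delta$ gives
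$$\mathcal E[\psi_0]-\tfrac12\int(\mathcal R[\psi_0]/\psi_0)^2\le\Omega[U]\le\mathcal E[\psi_0].\tag{S4}$$

The choice $\psi_0=1$ yields $-\frac12\int U^2\le\Omega[U]-\int U\le0$. Apply this to $V$ and to $V_1+V_2$, and use $\int(V_1+V_2)^2\le4\int V^2$. This proves Eq. (11).

### B. One ion

Put $u=\phi-1$ and $h=\phi^2-1$. On any branch,
$$[-\nabla^2+V+\phi(\phi+1)]u=-V,$$
and $V+\phi(\phi+1)\to2$ at infinity. Comparison with $\pm Cr^{-4}$ outside a large ball gives $u=O(r^{-4})$. It follows that
$$(-\nabla^2+2)u=-V\phi-3u^2-u^3=\alpha r^{-4}+O(r^{-6}).$$
Convolution with $e^{-\sqrt2r}/4\pi r$ gives $u=\alpha/2r^4+O(r^{-6})$ and $\nabla u=O(r^{-5})$. The equation then gives $\nabla^2u=O(r^{-6})$. Consequently
$$h=\alpha r^{-4}+O(r^{-6}),\qquad\nabla^2h=O(r^{-6}),\qquad\int\nabla^2h=0.\tag{S5}$$

Let $L=-\nabla^2+V+3\phi^2-1$. Linearising the GP equation shows that $\chi_{\rm ion}=-2\phi L^{-1}\phi$.

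Now take the ground state. The operator $L-2\phi^2$ annihilates the positive function $\phi$ and is therefore non-negative. Hence $L\ge2\inf\phi^2>0$, which proves non-degeneracy.

Integrating $V+h=\nabla^2\phi/\phi$ gives the equality in Eq. (10). At a maximum of $\phi$ one has $V+h\le0$, so $\phi^2\le1+\sup V_-$. The same argument applies to two ions, with $U$ in place of $V$. Finally, $\int(V+h)\phi=0$ and $h(\phi-1)\ge0$ imply
$$\int h\le\int h\phi=-\int V\phi\le\sup\phi\int V_- .$$
This completes the proof of Eq. (10).

### C. The product state

Take $\psi_0=\phi_1\phi_2$, so that $P=h_1h_2$. The one-ion equations give
$$\mathcal R_0\equiv\mathcal R[\psi_0]=\psi_0(W+P)-2\nabla\phi_1\cdot\nabla\phi_2.\tag{S6}$$
For $\psi=\phi$ or $\psi_0$, integration by parts gives $\mathcal E[\psi]=\int\psi\mathcal R[\psi]-\frac12\int(\psi^4-1)$. We also have
$$(\phi_1^4-1)(\phi_2^4-1)=P(4+2h_1+2h_2+P),\qquad\psi_0^2=1+h_1+h_2+P.$$
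Subtracting the two one-ion energies therefore leaves
$$\mathcal E[\psi_0]-2\Omega[V]=V_{\rm cl}+\tfrac12\int P^2+\int W\psi_0^2,\tag{S7}$$
where
$$V_{\rm cl}=-\int\big(h_1h_2+\tfrac12\nabla h_1\cdot\nabla h_2\big)=-h*(h-\tfrac12\nabla^2h).$$
This is Eq. (8) in real space.

For the ground state with $\sigma=0$, Eq. (S6) reads $\mathcal R_0/\psi_0=P-J$. Equations (S4) and (S7) then prove Eq. (9). The decay estimates of Sec. II B give $\|P\|_2,\|J\|_2=O(R^{-4})$.

### D. The tail of the cloud overlap

Let $\lambda=(1+r^2)^{-2}$, whose Fourier transform is $\pi^2e^{-q}$. Then
$$\lambda*\lambda=\frac{2\pi^2}{(4+R^2)^2}=\frac{2\int\lambda}{R^4}+O(R^{-6}).$$
If $F$ and $\tilde F$ are radial and $O(\langle r\rangle^{-6})$, then $F*\tilde F=O(R^{-6})$ and
$$\lambda*F=R^{-4}\int F+O(R^{-6}).$$
To obtain the last formula, expand $\lambda(\mathbf R-\mathbf r)$ for $r<R/2$. The linear term integrates to zero, and $\int r^2|F|$ is finite. The region $r>R/2$ contributes at most $CR^{-6}\int\lambda$.

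By Eq. (S5), both $h$ and $h-\frac12\nabla^2h$ have the form $\alpha\lambda+F$, and their integrals are equal. Hence
$$V_{\rm cl}=-2\alpha R^{-4}\int h+O(R^{-6}).\tag{S8}$$

### E. Correction to the product state

Let $\phi$ be any non-degenerate solution, and put $L_R=-\nabla^2+U+3\psi_0^2-1$. Choose smooth functions of $\mathbf r\cdot\hat{\mathbf R}/R$ with $\theta_1^2+\theta_2^2=1$, such that $\theta_1=1$ below $1/3$ and $\theta_2=1$ above $2/3$.

On the support of $\theta_j$, $L_R-L_j$ is a potential of size $O(R^{-2})$. The commutator $[\nabla^2,\theta_j]$ is $O(R^{-1})$ as a map from $H^2$ to $L^2$. Thus $L_R\sum_j\theta_jL_j^{-1}\theta_j=1+O(R^{-1})$. For large $R$, the self-adjoint operator $L_R$ is therefore invertible, and
$$L_R^{-1}=\sum_j\theta_jL_j^{-1}\theta_j+O(R^{-1})\quad\text{as a map }L^2\to H^2.\tag{S9}$$

The GP equation for $\psi_0+v$ is
$$v=-L_R^{-1}(\mathcal R_0+3\psi_0v^2+v^3).$$
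The space $H^2$ is an algebra and $\|\mathcal R_0\|_2=O(R^{-2})$. The contraction principle gives a unique small real solution, with $\|v\|_{H^2}\le C\|\mathcal R_0\|_2$. If $\phi>0$, then $\psi_0+v>0$ for large $R$, so it is the two-ion ground state by Sec. II A. Expanding the quartic functional gives
$$\mathcal E[\psi_0+v]=\mathcal E[\psi_0]-(\mathcal R_0,L_R^{-1}\mathcal R_0)+O(\|\mathcal R_0\|_2^3).\tag{S10}$$

For $\sigma=0$ we have $\|\mathcal R_0\|_2=O(R^{-4})$. Hence $V_{\rm ind}=V_{\rm cl}+O(R^{-8})$, and Eq. (S8) proves Eq. (5).

For $\sigma\ne0$, Eqs. (S1), (S3) and (S5) give
$$\int W\psi_0^2=-8\pi\sigma\alpha/R+O(R^{-5}).$$
Using Eq. (S2) for $r_1\le R/3$ and Eq. (S1) elsewhere, we find
$$\|\theta_1\mathcal R_0-\sigma\phi w/R^2\|_2=O(R^{-5/2}).$$
The mirror-image estimate holds at ion 2. Equation (S9) now yields
$$(\mathcal R_0,L_R^{-1}\mathcal R_0)=\frac{2\sigma^2(\phi w,L^{-1}\phi w)}{R^4}+O(R^{-9/2})=\frac{\sigma^2D}{R^4}+O(R^{-9/2}).$$
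Together with Eqs. (S7), (S8) and (S10), this proves Eq. (5) for the BEC. ∎

## III. Two ions in a Fermi gas

### A. Energy and Green's functions

Set $2m=1$, $z=k^2$ and $\kappa={\rm Im}\,k$. Let $G_U=(-\nabla^2+U-z)^{-1}$. We write $G_j$ for $U=V_j$ and $G_{12}$ for $U=V_1+V_2$. The free kernel is $G(x,y)=e^{ik|x-y|}/4\pi|x-y|$.

Fix $\Lambda$ so that $\Lambda^2>2\sup|V|+\sup|W|$ for all $R$. Let $\Gamma$ be the path in $k$ made of the straight segments $i\Lambda\to k_F+i\Lambda\to k_F$, and define
$$\mathcal I[F]=\frac1\pi{\rm Im}\int_\Gamma F\,dz .$$
Deforming the integral over occupied energies onto $\Gamma$ expresses the density and Fumi's formula for the energy [12] as
$$\rho_U(x)=n+\mathcal I[(G_U-G)(x,x)],\qquad\Omega[U]=n\int U+\mathcal I[\ln{\det}_2(1+GU)].\tag{S11}$$
Here ${\det}_2(1+X)=\det[(1+X)e^{-X}]$ is the regularised determinant of a Hilbert-Schmidt operator [15]. The logarithm is continued from its real value at $k=i\Lambda$. Varying $U$ gives $\chi_{\rm ion}(x,y)=-\mathcal I[G_V(x,y)^2]$.

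Put $E(x,y)=e^{-\kappa|x-y|}/|x-y|$ and $\|U\|_*=\sup_x\int|U(y)|\,|x-y|^{-1}dy$. The triangle inequality gives
$$\int E(x,t)|U(t)|E(t,y)\,dt\le2\|U\|_*E(x,y).\tag{S12}$$
The Cauchy-Schwarz inequality and $\int|V(t)||x-t|^{-2}dt\le C\langle x\rangle^{-2}$ give
$$\int\frac{|V(t)|\,dt}{|x-t||t-y|}\le\frac C{\langle x\rangle\langle y\rangle}.\tag{S13}$$
We also use $\int_\Gamma e^{-\kappa d}|dz|\le C/\langle d\rangle$ for $d\ge0$.

**Lemma 1.** *For large $R$, the kernels $G_j$ and $G_{12}$ are bounded by $CE$, uniformly on $\Gamma$. For $x\ne y$, $G_j(x,y)$ is continuous in $k\in\Gamma$.*

*Proof.* Split $V=V^{\rm in}+V^{\rm out}$ at the surface of a fixed ball $\mathcal B$, so large that $\|V^{\rm out}\|_*\le\pi/2$. By Eq. (S12), the Born series for one or two copies of $V^{\rm out}$ converges uniformly. Its sum $G^{\rm out}$ is continuous in $k$ and obeys $|G^{\rm out}|\le E/2\pi$. The full kernel is
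$$G^{\rm out}-G^{\rm out}U^{\rm in}(1+G^{\rm out}U^{\rm in})^{-1}G^{\rm out},\tag{S14}$$
where $U^{\rm in}$ is the sum of the inner potentials.

For one ion, $G^{\rm out}V^{\rm in}$ is compact on $L^2(\mathcal B)$. If the inverse failed to exist, there would be a bounded nonzero solution of $u=-GVu$.

- For $\kappa>0$, $u$ would be an eigenfunction with an eigenvalue outside the spectrum.
- For $k=k_F$, $u$ would be purely outgoing. This is impossible because each partial wave is a multiple of a real regular solution.

By continuity, the inverse is uniformly bounded on the compact path $\Gamma$.

For two ions, work on $L^2(\mathcal B_1)\oplus L^2(\mathcal B_2)$. By the resolvent identity and Eq. (S13), the diagonal blocks differ from the one-ion operators by $O(R^{-2})$. The off-diagonal blocks are $O(e^{-\kappa R}/R)$. A Neumann series shows that the inverse is bounded and has off-diagonal blocks of that same order.

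Block $(i,j)$ therefore contributes at most
$$\frac{Ce^{-\kappa(d_1+d_2+d_3)}}{\langle d_1\rangle\langle d_2\rangle\langle d_3\rangle}$$
to Eq. (S14), where $d_1,d_2,d_3$ are the legs of the path $x\to$ ion $i\to$ ion $j\to y$. This is at most $CE(x,y)$. ∎

### B. Reduction to one round trip

First take $\sigma=0$. The one-ion scattering matrix is $T=V-S$ with $S=VG_VV$, and Lemma 1 gives
$$|S(y,y')|\le C|V(y)||V(y')|/|y-y'|.\tag{S15}$$
Factorising the determinant in Eq. (S11), as in the scattering formula for Casimir energies [16], gives
$$V_{\rm ind}=\mathcal I[\ln\det(1-GT_1GT_2)].$$

Let $Y=\iint|V_1|E^2|V_2|$. By Eq. (S15), $T=|V|^{1/2}t|V|^{1/2}$ with $t$ uniformly bounded on $L^2$. Hence $|{\rm Tr}(GT_1GT_2)^l|\le(CY)^l$. Since $|V|*|V|\le C\langle r\rangle^{-4}$, splitting the integral at $|x-y|=R/2$ gives
$$Y\le C\big[e^{-\kappa R}R^{-2}+R^{-4}\min(R,1/\kappa)\big].$$
Therefore
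$$\int_\Gamma Y|dz|=O(R^{-3}),\qquad\int_\Gamma Y^2|dz|=O(R^{-5}).\tag{S16}$$

The terms $l\ge2$ in the expansion of the logarithm thus sum to $O(R^{-5})$. Inserting $T=V-S$ in the term $l=1$ leaves
$$V_{\rm ind}=V*(\chi*V+2\nu)+Z+O(R^{-5}),\qquad\delta n=\chi*V+\nu.\tag{S17}$$
Here $\nu(x)=\mathcal I[(GSG)(x,x)]$, $Z(R)=-\mathcal I[{\rm Tr}\,GS_1GS_2]$, and
$$\chi(r)=-\mathcal I[G^2]=\frac{2k_Fr\cos2k_Fr-\sin2k_Fr}{32\pi^3r^4}.$$

### C. Oscillating and smooth parts

For a locally integrable radial function, write $F\sim[A_\infty,\beta]$ if
$$F(r)=r^{-3}{\rm Re}[A(r)e^{2ik_Fr}]+\beta r^{-4}+o(r^{-4}),$$
where $A\in C^1$, $A\to A_\infty$ and $rA'\to0$. Integration by parts shows that $\int F$ then exists as a limit over balls. With $\gamma=k_F/16\pi^3$, we have $\chi\sim[\gamma,0]$.

Below, $\zeta$ is a smooth cutoff equal to $1$ on $[0,\frac14]$ and to $0$ beyond $\frac13$.

**Lemma 2.** *If $F\sim[A_\infty,\beta]$, then $V*F\sim[V_{q=2k_F}A_\infty,\ V_{q=0}\beta-\alpha\int F]$.*

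*Proof.* Suppose first that $A=0$. Apply dominated convergence in the balls of radius $R/2$ about $0$ and $\mathbf R$. They contribute $-\alpha\int F$ and $V_{q=0}\beta$ to the limit of $R^4\,V*F$. The remaining region contributes $O(R^{-5})$ to $V*F$.

By linearity it remains to treat $F=r^{-3}{\rm Re}[Ae^{2ik_Fr}]$, with $A=0$ near the origin. Let $p(s)=2\pi\int_{|s|}^\infty tV(t)\,dt$, so that $\int p(s)e^{iqs}ds=V_q$. Angular integration gives
$$R\,(V*F)(R)={\rm Re}\int_0^\infty\frac{A(r)}{r^2}e^{2ik_Fr}\,[p(R-r)-p(R+r)]\,dr .$$
Insert $1=\zeta(r/R)+[1-\zeta(r/R)]$.

On the support of $\zeta$, the bracket equals $4\pi RV(R)r$ plus a remainder that is $O(r^3R^{-5})$ and has derivative $O(r^2R^{-5})$. The first part gives $RV(R)[\int F+o(1)]$. The remainder gives $O(R^{-4})$ after one integration by parts. So does the term containing $(1-\zeta)p(R+r)$.

What is left equals $R^{-2}{\rm Re}[\tilde A(R)e^{2ik_FR}]$, where
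$$\tilde A(R)=\int_{-3R/4}^\infty p(s)e^{2ik_Fs}\Big\{A(R+s)\frac{1-\zeta(1+s/R)}{(1+s/R)^2}\Big\}ds .$$
The expression in braces and its image under $R\partial_R$ are uniformly bounded. At fixed $s$ they tend to $A_\infty$ and $0$, respectively. Since $p\in L^1$, we obtain $\tilde A\to V_{q=2k_F}A_\infty$ and $R\tilde A'\to0$. ∎

**Lemma 3.** *Let $\tau=\iint S(y,y')e^{-ik_F\hat{\mathbf R}\cdot(y+y')}dy\,dy'$, evaluated at $k=k_F$. Then $Z\sim[\gamma\tau^2,0]$ and $\nu\sim[-\gamma\tau,0]$.*

*Proof.* The integrand of $Z$ is $S_1(y,y')G(y',x')S_2(x',x)G(x,y)$. Call a vertex *remote* if it is more than $R/4$ from its own ion. We first show that configurations with a remote vertex contribute $O(R^{-5})$.

By symmetry, let $y'$ be remote. By Eqs. (S13) and (S15), integrating over $x'$ and then $x$ gives at most $C/(|y-\mathbf R||y'-\mathbf R|)$. We are left with
$$\iint\frac{|V(y)||V(y')|\,dy\,dy'}{|y-\mathbf R|\,|y-y'|\,|y'-\mathbf R|}.$$
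If $y$ is also remote, rescaling by $R$ shows that this is $O(R^{-5})$. Otherwise the $y$ and $y'$ integrals are each $O(R^{-2})$, and there is a further gain:

- If $x$ is not remote, then $|x-y|\ge R/2$, and the integral over $\Gamma$ supplies a factor $1/R$.
- If $x$ is remote, its integral is $O(R^{-3})$ rather than $O(R^{-1})$.

We may therefore measure each vertex from its own ion and insert a factor $\zeta(|\cdot|/R)$ for each. The distances $d=|\mathbf R+x-y|$ and $d'=|\mathbf R+x'-y'|$ are then at least $R/3$, so the horizontal part of $\Gamma$ is exponentially small.

The vertical part, where $k=k_F+i\kappa$, gives $R^{-3}{\rm Re}[Ae^{2ik_FR}]$ with
$$A=\frac1{8\pi^3}\int\Phi\,\Theta\;dx\,dx'dy\,dy',$$
$$\Phi=\Big(\prod\zeta\Big)\frac{R^2}{dd'}e^{ik_F(d+d'-2R)},\qquad\Theta=R\int_0^\Lambda k\,S(y,y')S(x',x)\,e^{-\kappa(d+d')}d\kappa .$$
At fixed vertices, $\Phi\to e^{ik_F\hat{\mathbf R}\cdot(x+x'-y-y')}$ and $R\partial_R\Phi\to0$. Substituting $\kappa=t/R$ and using continuity in $k$ gives
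$$\Theta\to\tfrac12k_FSS,\qquad R\partial_R\Theta\to k_FSS\int_0^\infty(1-2t)e^{-2t}dt=0 .$$

For domination, note that $|\Phi|\le C$ and $|R\partial_R\Phi|\le C(1+|x|+|x'|+|y|+|y'|)$. Both $\Theta$ and $R\partial_R\Theta$ are bounded by a constant times two copies of the majorant (S15). That majorant has a finite first moment, because $\int|V(y')||y-y'|^{-1}dy'\le C/\langle y\rangle$. Hence $A\to\gamma\tau^2$ and $RA'\to0$.

The function $\nu(\mathbf R)$ is obtained from $Z$ by replacing $S_2$ with $-\delta(x-\mathbf R)\delta(x'-\mathbf R)$. The same proof applies with the $x$ and $x'$ integrations omitted. ∎

By Lemmas 2 and 3, $\Delta N=\int\delta n$ exists. Moreover, $\int\chi*V=V_{q=0}\int\chi$. Indeed, both convergent integrals can be evaluated with a Gaussian cutoff, and the Lindhard function and $V_q$ are bounded and continuous. Thus
$$\Delta N=V_{q=0}\int\chi+\int\nu .$$

Now apply Lemma 2 twice in Eq. (S17). The limiting amplitude is
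$$\gamma(V_{q=2k_F}-\tau)^2=\gamma[4\pi f(\pi)]^2=k_Ff(\pi)^2/\pi,$$
because the on-shell matrix element of $T$ is $-4\pi f$. The smooth coefficient is
$$-\alpha V_{q=0}\int\chi-\alpha\Big(V_{q=0}\int\chi+2\int\nu\Big)=-2\alpha\Delta N .$$
Restoring the mass proves Eqs. (5) and (6) for $\sigma=0$.

### D. Including the cross term

The factorisation $1+GU=[1+G(V_1+V_2)](1+G_{12}W)$ gives
$$\Omega[U]-\Omega[V_1+V_2]=\int W\rho_{12}+\sum_{l\ge2}\frac{(-1)^{l+1}}l\,\mathcal I[{\rm Tr}(G_{12}W)^l].\tag{S18}$$
Splitting the integral that defines $\|W\|_*$ at distance $d=R^{2/3}$ and using Eq. (S1) gives
$$\|W\|_*\le\|W\|_1/d+Cd^{1/2}\|W\|_2=O(R^{-5/3}).$$

*First order.* Write $\rho_{12}=n+\delta n_1+\delta n_2+\rho'$. By Eq. (S3), the constant contributes $-8\pi\sigma\alpha n/R$. Each $\delta n_j$ contributes $O(R^{-5})$, after one integration by parts of its oscillating part.

The resolvent identity gives
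$$G_{12}-G_1-G_2+G=GV_1G_1V_2G_{12}+GV_2G_2V_1G_{12}.$$
Lemma 1 and Eqs. (S12) and (S16) then imply
$$\int|W\rho'|\le C\|W\|_*\int_\Gamma Y|dz|=O(R^{-14/3}).$$

*Second order.* Assign $x$ and $y$ to their nearest ions $i$ and $j$. After integration over $\Gamma$, the quantity $R^4|W(x)|E(x,y)^2|W(y)|$ is at most
$$C\langle r_i(x)\rangle^{-2}\langle r_j(y)\rangle^{-2}|x-y|^{-2}\langle x-y\rangle^{-1}.$$
Since $\langle r\rangle^{-2}*\langle r\rangle^{-2}\le C/\langle r\rangle$, its integral is finite for $i=j$ and $O(R^{-1}\ln R)$ for $i\ne j$.

Near ion 1, $R^2W\to\sigma w$ pointwise by Eq. (S2). Also $G_{12}-G_1=-G_1V_2G_{12}\to0$ pointwise by Eq. (S13). The same holds at ion 2. Dominated convergence gives
$$-\tfrac12R^4\,\mathcal I[{\rm Tr}(G_{12}W)^2]\to\sigma^2\iint w\chi_{\rm ion}w=-\sigma^2D .$$

*Higher orders.* Equation (S12) removes $l-2$ vertices from the $l$th term, which is therefore at most $CR^{-4}(C\|W\|_*)^{l-2}$. The series (S18) converges for large $R$, and its terms with $l\ge3$ sum to $O(R^{-17/3})$.

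Adding these contributions to the result for $\sigma=0$ proves Eq. (5) for the Fermi gas. ∎
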